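# A short proof of Melo's theorem on compactified Picard stacks of pointed curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melo proved that balanced line bundles on quasistable $n$-pointed curves form a smooth irreducible algebraic stack, universally closed over $\overline{\mathcal M}_{g,n}$, and that adding a marked point gives its universal curve. We prove both statements from standard facts about nodal curves. We use no geometric invariant theory, normal generation or torsion-free sheaves, and we do not assume the case $n=0$.

## 1. Introduction

Fix an algebraically closed field $\mathbf k$ and integers $g\ge2$, $n\ge0$ and $d$. A *curve* is connected, projective, nodal and of genus $g$. Marked points $p=(p_1,\dots,p_n)$ are smooth and distinct. Base schemes are locally noetherian, and conditions on families are imposed on geometric fibres.

A *subcurve* $Z\subseteq X$ is any union of irreducible components, and $Z^c$ is the union of the others. Put $k_Z=\#(Z\cap Z^c)$ and $w_Z=\deg_Z\omega_X$. A connected subcurve of genus $0$ is a *tail* if $k_Z=1$ and a *bridge* if $k_Z=2$. *Special points* are marked points and branches of nodes. An irreducible bridge without marked points is *exceptional*.

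Following [M, Definitions 3.2, 3.3], a pointed curve is **quasistable** if:

- every smooth rational component with at most two special points is exceptional;
- no tail contains an exceptional component, and no bridge contains two.

A line bundle $L$ of degree $d$ on such a curve is **balanced** if:

- it has degree $1$ on exceptional components, $-1$ on tails, and $0$ or $1$ on bridges;
- every connected proper subcurve $Z$ contained in no tail or bridge satisfies
$$\left|\deg_ZL-\frac{d\,(w_Z-t_Z)}{2g-2}-t_Z\right|\le\frac{k_Z-t_Z-2b_Z}{2}.\tag{1}$$

Here $t_Z$ counts the tails, and $b_Z$ the bridges of $L$-degree $0$, among the connected components of $Z^c$.

Let $\overline{\mathcal P}_{d,g,n}$ be the stack of quasistable $n$-pointed curves with a balanced line bundle of degree $d$. Its universal curve $\mathcal Z_{d,g,n}$ parametrizes the same data together with an arbitrary extra section.

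**Theorem** (Melo [M, Theorems 4.2, 4.4], stated there for $g\ge3$).

**(A)** *The stack $\overline{\mathcal P}_{d,g,n}$ is algebraic, smooth, irreducible and of finite type. Its dimension is $4g-4+n$, or $4g-3+n$ after rigidifying the scalar automorphisms. Taking the stable model gives a surjective, universally closed morphism $\Psi:\overline{\mathcal P}_{d,g,n}\to\overline{\mathcal M}_{g,n}$.*

**(B)** *There is an isomorphism $\overline{\mathcal P}_{d,g,n+1}\cong\mathcal Z_{d,g,n}$.*

The dimension $4g-3+n$ stated in [M] is that of the rigidification. For the stack itself, the scalar automorphisms lower the dimension by one, already over smooth curves.

### Previous proofs

Melo argues by induction on $n$. The case $n=0$ comes from the GIT of Gieseker [G] and Caporaso [C94], in the stack form of [C08, M09]. The inductive step is (B). To prove it, she establishes vanishing, global generation and normal generation for line bundles of large degree on reducible curves. She then repeats Knudsen's contraction and stabilization constructions with these bundles [M, §§5–6].

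A later route to results of this kind uses torsion-free sheaves on stable curves.

- Valuative criteria are proved by Esteves [E] for simple sheaves, and by Fava–Pagani–Viviani [FPV25] without simplicity.
- Universal compactifications are constructed in [M15, KP] and classified in [FPV26]. The last paper also has an analogue of (B), which identifies the projectivized universal sheaf with a stack of sheaves on $(n+1)$-pointed curves.
- Returning to line bundles on quasistable curves requires the comparison theorems of Esteves–Pacini [EP].

### What is new

The contribution is the proof, which has three ingredients.

1. For $M=L\otimes\omega_X^{-1}$, the definitions reduce to two inequalities and a three-point condition. The inequalities ignore the markings and are invariant under pullback by contractions (§3).
2. Auxiliary marked points turn the three-point condition into ordinary stability. Thus (B) follows from the corresponding fact for $\overline{\mathcal M}_{g,m}$, in all degrees at once and with no projective construction (§4).
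3. Limits are obtained by minimizing one explicit function on the dual graph, even when the generic fibre is singular (§6).

Sections 3–5 prove everything that [M] deduces from the case $n=0$. Section 6 replaces the GIT behind that case.

Several ideas are borrowed. Auxiliary markings are familiar from stable maps [BM, FP]. Melo compares multidegrees under contraction in [M, Lemma 3.6], and obtains algebraicity from openness in [M15]. Improving a limit by twisting goes back to Langton [L]; see also [E]. Quadratic forms on graphs are used for stability by Oda–Seshadri [OS] and for reduced divisors by Baker–Shokrieh [BS].

## 2. Standard facts

None of the following facts involves balanced line bundles. Total spaces of families may be algebraic spaces, so étale descent is effective. Those in the theorem are automatically schemes (§5).

A *contraction* is a morphism of families of pointed curves over the same base which, on each geometric fibre, successively collapses smooth rational components with at most two special points. Isomorphisms are allowed.

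**(F1)** The stack $\mathfrak M_{g,n}$ of all pointed nodal curves is algebraic, quasi-separated, smooth and irreducible of dimension $3g-3+n$. The stack $\mathfrak{Pic}^d_{g,n}$ of such curves with an arbitrary line bundle of degree $d$ is algebraic and quasi-separated. It is smooth over $\mathfrak M_{g,n}$ of relative dimension $g-1$. See [BaS, §2] and [BHPSS, §2].

**(F2)** In a family, the dual graphs near a given fibre $X_s$ are obtained from that of $X_s$ by contracting the edges whose nodes are smoothed. Hence a subcurve of a nearby fibre specializes to a subcurve of $X_s$ with the same $k_Z$, the same markings, and the same degrees for any finitely many given line bundles.

**(F3)** The stack $\overline{\mathcal M}_{g,m}$ is proper. Every family of pointed curves has a contraction to a stable one, its *stable model*, unique up to unique isomorphism. Taking the stable model for the first $m$ markings, and recording the image of the last, identifies $\overline{\mathcal M}_{g,m+1}$ with the universal curve over $\overline{\mathcal M}_{g,m}$. See [K] and [ACG, Chapter X].

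**(F4)** For a contraction $f:X\to Y$, pullback is an equivalence from line bundles on $Y$ to line bundles on $X$ having degree $0$ on every collapsed component.

Indeed, such a bundle $M$ is trivial, with vanishing $H^1$, on the fibres of $f$, which are points or rational trees. By cohomology and base change [K, Corollary 1.5], $f_*M$ is flat over the base and commutes with base change. So it suffices to check on geometric fibres that $f_*M$ is invertible, $f^*f_*M=M$ and $f_*\mathcal O_X=\mathcal O_Y$. There these assertions are immediate.

**(F5)** A quasi-separated algebraic stack of finite type over $\mathbf k$ is universally closed if the following holds: for every discrete valuation ring $R\supset\mathbf k$, every point over its fraction field extends after replacing $R$ by a dominating discrete valuation ring. See [SP].

## 3. The balanced condition rewritten

Let $\mathrm{st}:X\to X^{\mathrm{st}}$ be the stable model of the **unpointed** curve. A *pair* $(X,p,M)$ is a pointed curve with a line bundle. Define
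$$\kappa(Z)=\deg_Z\mathrm{st}^*\omega_{X^{\mathrm{st}}},\qquad \delta(Z)=\deg_ZM-\frac{\deg M}{2g-2}\,\kappa(Z).$$
Both functions are additive over components. We have $\kappa\ge0$ and $\delta(X)=0$. If $\kappa(Z)=0$, then $\delta(Z)=\deg_ZM$ is an integer.

Call the pair **admissible** if every subcurve $Z$ satisfies
$$\delta(Z)\ge-k_Z/2,\tag{A1}$$
$$\delta(Z)\ge0\quad\text{whenever }\kappa(Z)=0.\tag{A2}$$
Taking complements shows that (A1) is equivalent to $|\delta(Z)|\le k_Z/2$ for all $Z$.

A component $C$ is **null** if $\kappa(C)=\delta(C)=0$. Null components are collapsed by $\mathrm{st}$, so they are smooth and rational. The pair is **minimal** if it is admissible and every null component has at least three special points.

Write $Z^+$ for the union of $Z$ with the $t_Z$ tails that are connected components of $Z^c$.

**Lemma 1.**

(a) *If $Z$ is connected and contained in no tail, then $\kappa(Z)=w_{Z^+}=w_Z-t_Z$.*

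(b) *Tails and bridges have $\kappa=0$. If a component $C$ has $\kappa(C)=0$, then $C^+$ is a tail or a bridge.*

*Proof.* The map $\mathrm{st}$ first collapses the maximal tails to smooth points, and then collapses rational chains to nodes. The second step preserves the dualizing sheaf under pullback. So $\kappa$ vanishes on tails, and $\kappa(W)=w_W$ whenever $W$ is the full preimage of a subcurve under the first step. In (a), $Z^+$ is such a preimage, and each tail has $w=-1$. This proves (a).

A bridge $B$ contained in no tail has $0\le\kappa(B)=-t_B$, so $\kappa(B)=0$. If $C$ lies in a tail, then $C^+$ is a tail. Otherwise $w_{C^+}=\kappa(C)=0$, and since $g\ge2$, the connected subcurve $C^+$ is a bridge. ∎

**Lemma 2.** *A pointed curve $(X,p)$ is quasistable with $L$ balanced if and only if $(X,p,L\otimes\omega_X^{-1})$ is minimal.*

*Proof.* By Lemma 1, $\delta(T)=\deg_TL+1$ for a tail $T$, and $\delta(B)=\deg_BL$ for a bridge $B$. Inequality (1) becomes
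$$|\delta(Z)|\le(k_Z-t_Z-2b_Z)/2.\tag{2}$$

Suppose the pair is minimal. By integrality, (A1) and (A2) give $\delta=0$ on tails and $\delta\in\{0,1\}$ on bridges. To get (2), apply $|\delta(W)|\le k_W/2$ to the union $W$ of $Z$ with its $t_Z$ tails and its $b_Z$ bridges of degree $0$.

A smooth rational component with at most two special points is a tail or a bridge, and is not null. It is therefore a bridge of degree $1$, and is exceptional. By (A2), a tail contains no such component and a bridge contains at most one.

Conversely, suppose $X$ is quasistable and $L$ is balanced. Then $\delta=0$ on tails and $\delta\in\{0,1\}$ on bridges. A component with $\kappa(C)=0$ has $\delta(C)=\delta(C^+)\ge0$, which gives (A2).

It suffices to check (A1) on connected proper subcurves. For those contained in a tail or bridge it follows from (A2), and for the others from (2). Finally, exceptional components have $\delta=1$, so null components have at least three special points. ∎

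From now on we regard $\overline{\mathcal P}_{d,g,n}$ as the stack of minimal pairs with $\deg M=d-2g+2$.

A *contraction of pairs* $(X,p,M)\to(Y,p,N)$ is a contraction $f$ together with an isomorphism $M\cong f^*N$. By (F4), giving one with a fixed source amounts to giving a contraction that collapses only null components.

**Lemma 3.** *In a contraction of pairs, the source is admissible if and only if the target is.*

*Proof.* The two curves have the same unpointed stable model. So $\kappa$ and $\delta$ vanish on collapsed components and are unchanged on the others. This settles (A2).

For $Z\subseteq X$, let $Z'\subseteq Y$ be the image of its uncollapsed components. Then $\delta(Z)=\delta(Z')$. Also $k_Z\ge k_{Z'}$, because the fibres of $f$ are connected. Conversely, given $Z'$, the union $Z$ of all components mapping into $Z'$ has $k_Z=k_{Z'}$. This settles (A1). ∎

## 4. Proof of (B)

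A **frame** for a family of admissible pairs is a list $q$ of additional markings such that, in every geometric fibre, null components carry none of them and all other components carry at least three. Directly from the definitions,
$$(X,p,M)\text{ is minimal}\iff(X,p,q)\text{ is a stable pointed curve.}\tag{3}$$

Frames exist étale locally, and can be chosen disjoint from any given section. To see this, take sections through three general points of each non-null component of one fibre $X_s$, and shrink the base. By (F2), a component of a nearby fibre specializes to a subcurve $Z\subseteq X_s$. By $\kappa\ge0$ and (A2), it is null exactly when all components of $Z$ are null. In that case it carries none of the new sections. Otherwise it carries at least three.

**Proposition 4.** *Every family of admissible pairs has a contraction to a family of minimal pairs. This contraction is unique up to unique isomorphism, and hence commutes with base change.*

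*Proof.* By étale descent we may assume there is a frame $q$. The contractions of $(X,p)$ collapsing only null components are exactly the contractions of $(X,p,q)$. The target of such a contraction is admissible by Lemma 3, and is framed by the image of $q$. By (3), it is minimal exactly when it is the stable model of $(X,p,q)$. Apply (F3). ∎

Admissibility does not involve the markings. So, given a minimal pair $(X,p,p_{n+1},M)$, we may forget $p_{n+1}$ and apply Proposition 4. This gives a contraction $f$ onto a minimal pair $(Y,p,N)$, with the extra section $\Delta=f\circ p_{n+1}$. We have defined a morphism
$$\gamma:\overline{\mathcal P}_{d,g,n+1}\longrightarrow\mathcal Z_{d,g,n}.$$

We must show that every object $(Y,p,N,\Delta)$ of $\mathcal Z_{d,g,n}$ has a lift $(X,p,p_{n+1},M,f)$, unique up to unique isomorphism. This is étale local on the base, so choose a frame $q$ on $Y$ disjoint from $\Delta$. By (3), $(Y,p,q)$ is stable. By (F3), the following datum exists and is unique up to unique isomorphism:

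> $(*)$ a stable curve $(X,p,q,p_{n+1})$ with a contraction $f:(X,p,q)\to(Y,p,q)$ such that $f\circ p_{n+1}=\Delta$.

It remains to identify lifts with data $(*)$.

In either case, $f$ is an isomorphism over $Y\setminus\Delta$. Indeed, by minimality or stability, the first component collapsed in a fibre must carry $p_{n+1}$ and exactly two other special points. Collapsing it changes the number of special points on no other component, so nothing else is collapsed. Thus $f$ is an isomorphism over $Y\setminus\Delta$ on fibres, and hence in the family by flatness.

Consequently $q$ lifts uniquely to $X$. The pair $(X,p,p_{n+1},f^*N)$ is admissible by Lemma 3, and $q$ is a frame for it. By (3), it is minimal if and only if $(X,p,q,p_{n+1})$ is stable. So lifts are exactly the data $(*)$, and $\gamma$ is an isomorphism. ∎

## 5. Proof of (A)

**Algebraicity, smoothness and dimension.** Admissibility is an open condition by (F2). On the admissible locus, minimality is open by (3). Hence $\overline{\mathcal P}_{d,g,n}$ is an open substack of $\mathfrak{Pic}^d_{g,n}$, and it contains every degree $d$ line bundle on a smooth pointed curve. By (F1), it is algebraic and smooth of dimension
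$$(3g-3+n)+(g-1)=4g-4+n.$$
It is a $\mathbb G_m$-gerbe over its rigidification [ACV, §5.1], which therefore has dimension $4g-3+n$.

**Irreducibility.** Any two nonempty open substacks have open images in the irreducible stack $\mathfrak M_{g,n}$. So both images contain a common smooth pointed curve $C$. Since $\operatorname{Pic}^d(C)$ is irreducible, the two substacks meet.

**Finite type.** A quasistable curve is obtained from a stable pointed curve by inserting at most one exceptional component at each node. So only finitely many dual graphs occur, and (A1) allows finitely many multidegrees on each. The curves with a fixed graph form a bounded family. On such a curve, the line bundles of a fixed multidegree form a torsor under the generalized Jacobian. Hence the stack is quasi-compact.

It also follows that $\omega_X(\sum p_i)^{\otimes r}\otimes L$ is relatively ample for one sufficiently large $r$. So the total spaces of our families are schemes.

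**The morphism $\Psi$.** It exists by (F3). By (F5) and Proposition 5 below, $\overline{\mathcal P}_{d,g,n}$ is universally closed over $\mathbf k$. Since $\overline{\mathcal M}_{g,n}$ is separated, $\Psi$ is universally closed. Its image contains the dense open substack $\mathcal M_{g,n}$, so it is surjective. ∎

A reader who grants the case $n=0$, as in [M], can skip Proposition 5: by (B), each morphism $\overline{\mathcal P}_{d,g,n+1}\to\overline{\mathcal P}_{d,g,n}$ is proper.

## 6. Existence of limits

**Proposition 5.** *Let $R\supset\mathbf k$ be a discrete valuation ring with fraction field $K$. After an extension of $R$, every minimal pair $(X_K,p,M_K)$ extends to a minimal pair over $R$.*

Our stack is not separated, so we must allow $X_K$ to be singular.

*Proof.* We may take $R$ complete with algebraically closed residue field. By Proposition 4, it suffices to find an admissible extension.

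**Step 1: some extension.** After a finite extension of $K$, write $M_K=\mathcal O(\sum a_jq_j)$, where the $q_j$ are distinct, smooth, unmarked $K$-points. By adding points with $a_j=0$, make $(X_K,p,q)$ stable. After a further finite extension, it has a stable limit $\mathcal X$ over $R$. The bundle $M=\mathcal O_{\mathcal X}(\sum a_jq_j)$ extends $M_K$. Now forget $q$.

Let $\pi$ be a uniformizer. Minimally resolve the singularities $xy=\pi^r$ and pull back $M$. Every node of the special fibre is then either *ordinary*, with local equation $xy=\pi$, or *persistent*, with local equation $xy=0$.

Let $Z$ be a subcurve of the special fibre. If all nodes of $Z\cap Z^c$ are persistent, then $Z$ is the specialization of a subcurve of the geometric generic fibre, by (F2). Therefore:
$$\text{if }Z\cap Z^c\text{ has no ordinary node, then }Z\text{ satisfies (A1) and (A2).}\tag{4}$$

**Step 2: minimization.** Let $V$ be the set of components of the special fibre. For $h:V\to\mathbb Z$ and a node $e$ joining $u$ to $v$, put $h_e=|h(u)-h(v)|$. Define
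$$Q(h)=\sum_{e\text{ ordinary}}h_e^2+\sum_{e\text{ persistent}}h_e-2\sum_{v\in V}h(v)\delta(v).$$
Adding a constant to $h$ does not change $Q$. Call $h$ *normalized* if its minimum over the components with $\kappa>0$ is $0$. We claim that there is a constant $c'$ such that
$$Q(h)\ge-\min h-c'\quad\text{for all normalized }h.\tag{5}$$

Let $Z_j$ be the union of the components on which $h\le j$. A node $e$ lies in $Z_j\cap Z_j^c$ for exactly $h_e$ values of $j$, and $\sum_j\delta(Z_j)=-\sum_vh(v)\delta(v)$. Hence
$$Q(h)=\sum_{e\text{ ordinary}}(h_e^2-h_e)+\sum_{j\in\mathbb Z}\bigl(k_{Z_j}+2\delta(Z_j)\bigr).$$

Statement (4) applies to $Z_j$ for all but at most $\sum_{e\text{ ordinary}}h_e$ values of $j$. When it applies, the $j$-th term is at least $0$ by (A1). If moreover $\min h\le j<0$, then $Z_j$ is nonempty with $\kappa(Z_j)=0$, so the term is at least $1$ by (A2). The remaining terms are at least $1-c$ for a constant $c\ge1$, since there are finitely many subcurves. Thus
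$$Q(h)\ge-\min h+\sum_{e\text{ ordinary}}\bigl(h_e^2-(c+1)h_e\bigr),$$
which proves (5).

Since $\min h\le0$ in (5), $Q$ is bounded below. Its values lie in $\frac1{g-1}\mathbb Z$, so it attains its minimum. By (5) again, its normalized minimizers are uniformly bounded below. **Fix a normalized minimizer $h$ for which $\sum_vh(v)$ is least.**

**Step 3: making $h$ a Cartier divisor.** Consider a persistent node joining $u$ to $v$ with $r=h(u)-h(v)>0$. It lies on a section of nodes of $\mathcal X$. Separate the two branches along this section, obtaining two smooth sections. Blow up the closed point of the section on the $u$ side, $r$ times in succession, and glue the two sections together again.

This leaves the generic fibre unchanged. In the special fibre it inserts a chain of rational curves
$$u,\ E_1,\ \dots,\ E_r,\ v,$$
in which only the last node is persistent. Do this at every such node, call the result $\mathcal X'$, and pull back $M$. The functions $\kappa$ and $\delta$ vanish on the new components and are unchanged on $V$.

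Let $Q'$ be the function of Step 2 for $\mathcal X'$. Extend $h$ to $h'$ by $h'(E_i)=h(u)-i$. Then
$$Q'(h')=Q(h),\qquad Q'(\varphi)\ge Q(\varphi|_V)\quad\text{for every integer-valued }\varphi.\tag{6}$$
The inequality follows from the triangle inequality along each chain and from $x^2\ge|x|$ for integers $x$. So $h'$ minimizes $Q'$.

The function $h'$ takes the same value on both branches of each persistent node. Hence the vertical divisor $D=\sum_vh'(v)\,v$ is Cartier: near a persistent node it is the divisor of a power of $\pi$, and at all other points of the special fibre $\mathcal X'$ is regular.

**Step 4: $M(D)$ is admissible.** The bundle $M(D)$ extends $M_K$. Let $\delta'$ be its function $\delta$ on the special fibre. Then
$$\delta'(Z)=\delta(Z)+\sum\bigl(h'(v)-h'(u)\bigr),$$
where the sum runs over the nodes joining a component $u\subseteq Z$ to a component $v\subseteq Z^c$. Persistent nodes contribute $0$. Expanding $Q'$ gives
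$$Q'(h'-\mathbf 1_Z)-Q'(h')=k_Z+2\delta'(Z).\tag{7}$$
Since $h'$ is a minimizer, this proves (A1). In particular, $\delta'$ vanishes on tails.

Suppose (A2) fails. Then some component $C$ has $\kappa(C)=0$ and $\delta'(C)\le-1$. By Lemma 1, the subcurve $B=C^+$ has $\kappa(B)=0$, $k_B\le2$ and $\delta'(B)=\delta'(C)\le-1$. By (7), $h'-\mathbf 1_B$ also minimizes $Q'$. By (6), its restriction to $V$ minimizes $Q$, and this restriction is normalized because $\kappa(B)=0$.

By the choice of $h$, the subcurve $B$ therefore contains no component of $V$. So $C$ is one of the new components $E_i$. But $\delta'(E_i)=0$ for $i<r$ and $\delta'(E_r)=1$, a contradiction.

Thus $(\mathcal X',p,M(D))$ is an admissible extension. ∎
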